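\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\compl}{\overset{c}{\hookrightarrow}}

\begin{document}

\title{$C(K)$ BANACH SPACES WHICH REPRESENT EVERY COMMUTATIVE SEMIGROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every commutative semigroup $S$ we construct, in ZFC, totally disconnected compact Hausdorff spaces $K_s$, $s\in S$, such that $K_{s+t}$ is homeomorphic to the disjoint union of $K_s$ and $K_t$, while the Banach spaces $C(K_s)$ are pairwise nonisomorphic. Moreover, $C(K_s)$ is isomorphic to a complemented subspace of $C(K_t)$ only when the addition of $S$ forces it. In particular there is a $C(K)$ which is isometric to its cube but not isomorphic to its square. This answers a question of Koszmider and strengthens his solution of the Schroeder-Bernstein problem for $C(K)$ spaces. If $S$ is countable, the spaces $K_s$ are separable. We also obtain a version with connected compact spaces.
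\end{abstract}

\maketitle

\section{Introduction}

For Banach spaces $X$ and $Y$ we write $X\sim Y$ when they are isomorphic, and $X\compl Y$ when $X$ is isomorphic to a complemented subspace of $Y$. The Schroeder-Bernstein problem asked whether $X\compl Y$ and $Y\compl X$ together imply $X\sim Y$. The first counterexample is due to Gowers \cite{gowers}. Gowers and Maurey \cite{gowersmaurey} then found, for each $k$, a space $X$ such that $X^i\sim X^j$ exactly when $k$ divides $j-i$. Ferenczi and Galego \cite{ferenczigalego} found continuum many nonisomorphic separable spaces complemented in each other.

Koszmider \cite{koszmider} showed that the Schroeder-Bernstein property fails already among the spaces $C(K)$. He constructed a totally disconnected compact $K$ with clopen sets $K''\subseteq K'\subseteq K$ such that $K''$ is homeomorphic to $K$ but $C(K')\not\sim C(K)$. He left open whether a $C(K)$ can be isomorphic to its cube without being isomorphic to its square.

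All these questions ask which relations can hold in the commutative semigroup of isomorphism types with the operation $\oplus$. We prove that for $C(K)$ spaces there are no restrictions. Given elements $s,t$ of a commutative semigroup $S$, write $s\leq t$ if $s=t$ or $s+r=t$ for some $r\in S$. Our main result (Theorem \ref{main}) gives, for every such $S$, totally disconnected compact spaces $(K_s)_{s\in S}$ such that $K_{s+t}$ is homeomorphic to $K_s\sqcup K_t$ and
$$C(K_s)\sim C(K_t)\iff s=t,\qquad\qquad C(K_s)\compl C(K_t)\iff s\leq t.$$
The group with two elements answers the question about the cube, and the inclusions $K\subseteq K\sqcup K\subseteq K\sqcup K\sqcup K$ then recover the theorem of \cite{koszmider}. For countable $S$ the compact spaces are separable, as in that paper, so the Banach spaces are subspaces of $\ell_\infty$. As far as we know, the representation of all commutative semigroups is new even if arbitrary Banach spaces are allowed.

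For homeomorphisms in place of isomorphisms such results are classical. After the examples of Hanf \cite{hanf}, Ad\'amek, Koubek and Trnkov\'a \cite{akt} represented all abelian groups by disjoint unions of totally disconnected compact spaces. Ketonen \cite{ketonen} represented all countable commutative semigroups using metrizable ones. By the Banach-Stone theorem these are results on the isometric classification of $C(K)$ spaces, and the distinctions may disappear under isomorphisms. Indeed, $C(K)\sim C(K)^2$ for every infinite metrizable $K$.

The plan is as follows. We start from an action of a free group $\Gamma$ on a totally disconnected compact space $\Omega$, chosen so that $S$ is represented by clopen subsets of $\Omega$ up to equidecomposability. This step relies on ideas of Dobbertin \cite{dobbertin} and Wehrung \cite{wehrung,wehrungbook}; for finitely generated monoids see also Ara and Exel \cite{araexel}. To each clopen $U\subseteq\Omega$ we attach a compact space $K_U$, in such a way that an isomorphism between $C(K_U)$ and $C(K_V)$ yields an invertible matrix indexed by $\Gamma$ which depends continuously on $\omega\in\Omega$. The construction is a diagonalization over an almost disjoint family, in the manner of \cite{mrowka} and \cite{koszmiderlaustsen}. The strategy of prescribing an algebra of operators goes back to Corner \cite{corner} for abelian groups and to \cite{gowersmaurey} for Banach spaces.

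The main difficulty is to recover an equidecomposition from the matrix. The Fredholm index and $K$-theory, used in \cite{koszmider} and \cite{gowersmaurey}, take values in groups. So they cannot separate $s$ from $2s$ when $2s=3s$. For finite sums over $\Gamma$, Ara and Exel \cite{araexel} handle the corresponding problem using theorems of Bergman \cite{bergman}, but we must deal with a norm completion. Our argument is instead topological. We compare two seminorms across each edge of the Cayley tree of $\Gamma$ and measure the outcome by the cohomological index of Fadell and Rabinowitz \cite{fadellrabinowitz}. This produces an integer flow along the edges. Diagonal dominance in $\ell_1$ shows that the flow never takes more from a vertex than the vertex has, and so it moves $U$ onto $V$ in finitely many steps.

Section 2 contains the facts on semigroups and on the index. The spaces are built in Section 3 and their operators are analyzed in Section 4. Section 5 turns operators into matrices, and Section 6 turns matrices into equidecompositions and concludes the proof. Compact spaces are Hausdorff, $0\in\N$, and the scalars are complex until Theorem \ref{main}.

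\section{Some preliminary results on semigroups and on cones}

Let a group $\Gamma$ act by homeomorphisms on a totally disconnected compact space $\Omega$.

\begin{definition}
For continuous $m,m':\Omega\to\N$ we write $m\equiv m'$ if there are clopen $C_1,\dots,C_n\subseteq\Omega$ and $g_1,\dots,g_n\in\Gamma$ such that $m=\sum_i\chi_{C_i}$ and $m'=\sum_i\chi_{g_iC_i}$.
\end{definition}

Any two decompositions of a function into characteristic functions of clopen sets have a common refinement. Hence $\equiv$ is an equivalence relation, and it is compatible with addition. For the same reason, if $U,V$ are clopen and $\chi_U\equiv\chi_V+w$ for a continuous $w:\Omega\to\N$, then $\chi_V\equiv\chi_{U'}$ for some clopen $U'\subseteq U$.

Let $S^0$ denote $S$ with a new neutral element $0$ adjoined. A commutative monoid is \emph{conical} if $p+q=0$ implies $p=q=0$. It has \emph{refinement} if, whenever $p_1+p_2=q_1+q_2$, there is a $2\times2$ matrix over it with row sums $p_i$ and column sums $q_j$. The same then holds for longer sums. The next lemma combines results of \cite{wehrung} and \cite{dobbertin}. We include a proof.

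\begin{lemma}\label{countable}
Let $S$ be a countable commutative semigroup. There are a commutative monoid $M\supseteq S^0$, a totally disconnected locally compact space $\Omega'$, and a finitely additive $M$-valued function $\mu$ on its compact open sets such that:
\begin{enumerate}
\item if $r\in M$ and $s,s+r\in S^0$, then $r\in S^0$;
\item $\mu$ is onto $M$, and if $\mu(U)=p+q$, then $U$ is a disjoint union of compact open sets of measures $p$ and $q$;
\item if $\mu(U)=\mu(V)$, then some $\mu$-preserving homeomorphism of $\Omega'$ maps $U$ onto $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M_0$ is conical and $p_1+p_2=q_1+q_2$ in $M_0$. If one of the four terms is zero, a refinement already exists, so assume that none is. Let $r_i,c_j\in\N^{2\times2}$ be the characteristic functions of the rows and of the columns. Let $M_1$ be the quotient of $M_0\times\N^{2\times2}$ by the moves
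$$(m+p_i,z)\leftrightarrow(m,z+r_i),\qquad (m+q_j,z)\leftrightarrow(m,z+c_j).$$
The equation has a refinement in $M_1$. No move applies to $(0,0)$, so $M_1$ is conical.

The moves preserve $\Delta(z)=z_{11}+z_{22}-z_{12}-z_{21}$. If $\Delta(z)=0$, then $z=\sum k_ir_i+\sum l_jc_j$ with $k_i,l_j\in\N$. Two such expressions differ by repeatedly exchanging $r_1+r_2$ and $c_1+c_2$. Thus for these $z$ the element $m+\sum k_ip_i+\sum l_jq_j$ of $M_0$ is well defined, and the moves preserve it. It follows that $M_0$ embeds in $M_1$ as the kernel of the additive map $\Delta$. In particular $m,m+r\in M_0$ implies $r\in M_0$. Starting with $S^0$ and treating all equations in countably many steps, we obtain a countable conical refinement monoid $M$ satisfying (1).

For $0\neq e\in M$ build an increasing sequence of finite Boolean algebras with an additive $\mu$ such that $\mu(1)=e$ and all atoms have nonzero measure. At each step take an element $C$ and an equation $\mu(C)=p+q$, refine it against the measures of the atoms below $C$, and split these atoms accordingly, omitting pieces of measure zero. With suitable bookkeeping the union is a countable algebra with the splitting property of (2), in which only $0$ has measure $0$. Let $\Omega'$ be the disjoint union of the Stone spaces of these algebras, each repeated countably infinitely many times. Refinement gives (2).

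By (2) and back-and-forth, compact open sets of equal measure are homeomorphic by a $\mu$-preserving map. If they are disjoint, this map extends to an involution of $\Omega'$. In general compose two such involutions, passing through a third set of the same measure which is disjoint from both.
\end{proof}

\begin{proposition}\label{semigroup}
Let $S$ be a nonempty commutative semigroup. There are an infinite free group $\Gamma$ acting on a totally disconnected compact space $\Omega$, and nonempty clopen sets $U_s\subseteq\Omega$ for $s\in S$, such that $|\Gamma|$ and the weight of $\Omega$ are at most $|S|+\aleph_0$ and:
\begin{enumerate}
\item $U_{s+t}$ is a disjoint union of a translate of $U_s$ and a translate of $U_t$;
\item if $\chi_{U_s}\equiv\chi_{U_t}$, then $s=t$;
\item if $\chi_{U_s}\equiv\chi_{U'}$ for a clopen $U'\subseteq U_t$, then $s\leq t$.
\end{enumerate}
\end{proposition}

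\begin{proof}
Let $\Gamma$ be free on generators $g_{p,q},h_{p,q}$ for $p,q\in S$. It acts by translation on the free Boolean algebra $\mathcal F$ generated by the symbols $gu_p$, where $g\in\Gamma$ and $p\in S$. Let $\Omega$ be the Stone space of the quotient of $\mathcal F$ by all translates of the relations
\begin{equation}\label{relations}
u_{p+q}=g_{p,q}u_p\vee h_{p,q}u_q,\qquad g_{p,q}u_p\wedge h_{p,q}u_q=0,
\end{equation}
and let $U_p$ correspond to $u_p$. Then (1) holds.

The hypothesis of (2) or of (3) is expressed by finitely many Boolean identities. They follow from translates of finitely many relations \eqref{relations}. Choose a countable subsemigroup $S_1$ containing $s$, $t$ and the indices of those relations, and apply Lemma \ref{countable} to it. Choose compact open $U'_p\subseteq\Omega'$ of measure $p$ for $p\in S_1$, and put $U'_p=\emptyset$ for the other $p$. For $p,q\in S_1$ let $g_{p,q}$ and $h_{p,q}$ act on $\Omega'$ by $\mu$-preserving homeomorphisms so that \eqref{relations} holds for these sets. Let the other generators act trivially.

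The map $gu_p\mapsto gU'_p$ extends to an equivariant homomorphism from $\mathcal F$ to the algebra of clopen subsets of $\Omega'$, and our identities hold for the images. Applying $\mu$ gives $s=t$ in (2). In (3) it gives $s+r=t$ for some $r\in M$, and then $r\in S_1^0$. The same argument excludes the identity $u_s=0$.
\end{proof}

Now let $F$ be a finite dimensional complex vector space. By a \emph{cone} in $F$ we mean an open set $O\subseteq F\setminus\{0\}$ which is closed under multiplication by nonzero scalars. Its image in the projective space of $F$ is denoted $\PP O$.

\begin{definition}[\cite{fadellrabinowitz}]
Let $c_O\in H^2(\PP O;\mathbb Q)$ be the first Chern class of the tautological line bundle. The index $\ind O$ is the least $k\in\N$ such that $c_O^k=0$.
\end{definition}

Thus $\ind(F\setminus\{0\})=\dim F$, and $\ind O=0$ exactly when $O$ is empty.

\begin{lemma}\label{index}
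Let $O,O'$ be cones.
\begin{enumerate}
\item If there is a continuous map $O\to O'$ commuting with multiplication by scalars, then $\ind O\leq\ind O'$. In particular, if $O\subseteq F$ misses a subspace $G$, then $\ind O\leq\dim F-\dim G$.
\item If $O,O'\subseteq F$, then $\ind(O\cup O')\leq\ind O+\ind O'$.
\item If $O\subseteq F$, there is a compact $Q\subseteq\PP O$ such that every cone in $F$ whose projective image contains $Q$ has index at least $\ind O$.
\item If a linear surjection $L$ maps $O$ onto $O'$, and $O\cap L^{-1}(\eta)$ is convex for each $\eta\in O'$, then $\ind O'\leq\ind O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map pulls $c_{O'}$ back to $c_O$. For the second statement use $F\to F/G$.

(2) This is the usual relative cup product argument: if two classes vanish on two open sets respectively, their product vanishes on the union.

(3) Take the support of a singular cycle on which $c_O^{\ind O-1}$ does not vanish.

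(4) Each $\eta\in O'$ is mapped into $O$ by some linear right inverse $\psi$ of $L$. The sets $\PP(\psi^{-1}[O])$ form an open cover of $\PP O'$. By convexity, a subordinate partition of unity glues the maps $\psi$ into a map $O'\to O$ as in (1).
\end{proof}

\begin{lemma}\label{dominance}
Let $(\sigma_i)$ be a finite family of seminorms on $F$ and let
$$O_i=\Big\{\xi\in F:\sigma_i(\xi)>\sum_{j\neq i}\sigma_j(\xi)\Big\}.$$
Then $\sum_i\ind O_i\leq\dim F$.
\end{lemma}

\begin{proof}
First, vectors taken from distinct $O_i$ are linearly independent. Otherwise $\sum_{i\in J}\xi_i=0$ for some nonempty $J$ and $\xi_i\in O_i$, and then
$$\sum_{i\in J}\sigma_i(\xi_i)\leq\sum_{i\in J}\ \sum_{j\in J\setminus\{i\}}\sigma_i(\xi_j)<\sum_{j\in J}\sigma_j(\xi_j),$$
which is absurd. Let $O_1,\dots,O_k$ be the nonempty cones and let $d_i=\ind O_i$. Over $\prod_i\PP O_i$ the sum of the $k$ tautological bundles is therefore a subbundle of the trivial bundle with fibre $F$. The quotient has rank $\dim F-k$ and total Chern class $\prod_i(1+c_{O_i})^{-1}$. The component of this class in degree $2\sum_i(d_i-1)$ is $\pm\prod_ic_{O_i}^{d_i-1}$, which is nonzero by the K\"unneth formula. Hence $\sum_i(d_i-1)\leq\dim F-k$.
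\end{proof}

\section{The construction and the notation}

From now on $\Gamma$ is any infinite free group, with neutral element $1$, acting on a nonempty totally disconnected compact space $\Omega$. Fix an infinite cardinal $\lambda$, not smaller than $|\Gamma|$ or the weight of $\Omega$, such that $\lambda^{\aleph_0}=2^\lambda$. Every sufficiently large strong limit cardinal of countable cofinality will do. If $\Gamma$ is countable and $\Omega$ is metrizable, we take $\lambda=\aleph_0$. Put $\kappa=2^\lambda$.

We carry out two constructions at once, one with $Z=\{0,\frac12,1\}$ and the other with $Z=[0,1]$. Let
\begin{itemize}
\item $Y=\Omega\times Z^\Gamma$, with the action $g(\omega,z)=(g\omega,(z_{hg})_{h\in\Gamma})$;
\item $\pi:Y\to\Omega$ be the projection, and $Y_0\subseteq Y$ a dense set of size at most $\lambda$;
\item $E=\{f\in C(Y):f(\omega,0)=0\text{ for all }\omega\in\Omega\}$, regarded also as a subspace of $\ell_\infty(Y_0)$;
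\item $\iota\in E$ be given by $\iota(\omega,z)=z_1$, so that $\iota(h(\omega,z))=z_h$;
\item $\phi_f(y)=(\pi(y),(f(hy))_{h\in\Gamma})$ for each $Z$-valued $f\in E$;
\item $\Phi$ be the set of all operators $e\mapsto e\circ\phi_f$ on $E$;
\item $P_U$ be the multiplication by $\chi_U\circ\pi$ on $E$, for clopen $U\subseteq\Omega$.
\end{itemize}
Each $\phi_f:Y\to Y$ is continuous, commutes with $\Gamma$, and fixes $\Omega\times\{0\}$. So $\Phi$ consists of $*$-endomorphisms of $E$ which commute with all $P_U$ and with the translations by elements of $\Gamma$. Taking $f=0$ and $f=\iota$ shows that $\Phi$ contains $0$ and the identity $I$.

Let $D$ be the tree of finite sequences of elements of $\lambda$. Elements of $\lambda^\N$ are called \emph{branches}. There are $\kappa$ of them, and two distinct branches have only finitely many common initial segments.

\begin{definition}
A \emph{pattern} is a sequence $\theta=(\theta_n)_{n\in\N}$ in $\Phi$ with $\theta_n=I$ for infinitely many $n$. For a branch $\beta$ define $J_{\beta,\theta}:E\to\ell_\infty(D,E)$ by letting $J_{\beta,\theta}e$ have the value $\theta_ne$ at $\beta|n$ for each $n$, and the value $0$ elsewhere.
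\end{definition}

\begin{definition}
An \emph{array} is a family $M=(m_{\gamma,y,\delta})$ in $E^*$, indexed by $D\times Y_0\times D$, with $\sup_{\gamma,y}\sum_\delta\|m_{\gamma,y,\delta}\|<\infty$. It acts as an operator from $\ell_\infty(D,E)$ to $\ell_\infty(D,\ell_\infty(Y_0))$ by
$$(Mf)(\gamma)(y)=\sum_{\delta\in D}m_{\gamma,y,\delta}(f(\delta)).$$
\end{definition}

The density of $E$ is at most $\lambda$, so $|E^*|\leq\kappa$. Also $\kappa^\lambda=\kappa$. Hence we can list as $(M_\xi,\mathcal E_\xi)_{\xi<\kappa}$ all pairs consisting of an array and a set of at most $\lambda$ branches.

By recursion on $\xi<\kappa$ we choose branches $\beta_\xi,\alpha_\xi$ and a pattern $\theta^\xi$ such that
$$\beta_\xi\notin\{\beta_\eta,\alpha_\eta:\eta<\xi\},\qquad\alpha_\xi\notin\{\beta_\eta:\eta\leq\xi\}.$$
A triple $(\beta,\theta,e)$, consisting of a branch, a pattern and an element of $E$, is an \emph{obstacle at $\xi$} if $\beta\notin\mathcal E_\xi\cup\{\beta_\eta,\alpha_\eta:\eta<\xi\}$ and $f=M_\xi J_{\beta,\theta}e$ satisfies at least one of the following:
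\begin{itemize}
\item[(a)] there is no $e'\in E$ with $\|f(\beta|n)-\theta_ne'\|\to0$;
\item[(b)] $\|f(\alpha|n)\|\not\to0$ for some branch $\alpha\notin\{\beta\}\cup\{\beta_\eta:\eta<\xi\}$.
\end{itemize}
If an obstacle exists, take one and put $\beta_\xi=\beta$ and $\theta^\xi=\theta$. If it satisfies (b), put also $\alpha_\xi=\alpha$. All remaining choices are arbitrary, subject to the displayed conditions. They are possible because fewer than $\kappa$ branches have been used. Now let
\begin{itemize}
\item $\BB=\{\beta_\xi:\xi<\kappa\}$, which contains no $\alpha_\xi$;
\item $\theta^\beta=\theta^\xi$ and $J_\beta=J_{\beta,\theta^\beta}$ for $\beta=\beta_\xi$;
\item $X^\xi$, for $\xi\leq\kappa$, be the closed span in $\ell_\infty(D,E)$ of the finitely supported functions and the ranges of the $J_{\beta_\eta}$ with $\eta<\xi$;
\item $X=X^\kappa$.
\end{itemize}

\begin{lemma}\label{limits}
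Let $f\in X$.
\begin{enumerate}
\item For each $\beta\in\BB$ there is a unique $f(\beta)\in E$ with $\|f(\beta|n)-\theta^\beta_nf(\beta)\|\to0$. It depends linearly on $f$ and satisfies $\|f(\beta)\|\leq\|f\|$. It is zero for all but countably many $\beta$.
\item If $\alpha\notin\BB$ is a branch, then $\|f(\alpha|n)\|\to0$.
\item If $f(\beta_\eta)=0$ for all $\eta\geq\xi$, then $f\in X^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness and the norm estimate hold because $\theta^\beta_n=I$ infinitely often. The rest of (1) and (2) is clear for functions $f'=f_0+\sum_{\beta\in G}J_\beta e_\beta$ with $f_0$ finitely supported and $G\subseteq\BB$ finite, and it passes to uniform limits.

For (3), take such an $f'$ with $\|f-f'\|<\varepsilon$. Then $\|e_\beta\|<\varepsilon$ for every $\beta=\beta_\eta\in G$ with $\eta\geq\xi$. The sum of the corresponding terms $J_\beta e_\beta$ is within $\varepsilon$ of a finitely supported function. So $f$ is within $2\varepsilon$ of $X^\xi$.
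\end{proof}

Each $J_\beta$ is a $*$-homomorphism, and $(J_\beta e)(J_{\beta'}e')$ is finitely supported for $\beta\neq\beta'$. Hence $X$ is a $C^*$-subalgebra of $\ell_\infty(D,C(Y))$. An operator $A$ on $E$ which commutes with $\Phi$ acts coordinatewise as an operator $\hat A$ on $X$, and $\hat AJ_\beta=J_\beta A$.

Let $U\subseteq\Omega$ be clopen. We identify $u\in C(U)$, extended by zero, with the constant function on $D$ whose value is $u\circ\pi$. Let
\begin{itemize}
\item $X_U=\hat P_U[X]$;
\item $K_U$ be the spectrum of the algebra $X_U+C(U)$, when $Z=\{0,\frac12,1\}$;
\item $L_U$ be the spectrum of the algebra $X_U+\C\chi_U$, when $Z=[0,1]$ and $U\neq\emptyset$.
\end{itemize}
Evaluation on $\Omega\times\{0\}$ shows that these sums are direct and closed. So they are commutative $C^*$-algebras with unit $\chi_U$.

\begin{lemma}\label{spaces}
Let $U\subseteq\Omega$ be nonempty and clopen.
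\begin{enumerate}
\item $K_U$ is totally disconnected and $L_U$ is connected. Both have dense subsets of size at most $\lambda$.
\item If $U$ is the disjoint union of clopen sets $g_iC_i$, then $K_U$ is homeomorphic to $\bigsqcup_iK_{C_i}$, and $X_U\sim\bigoplus_iX_{C_i}$.
\item Each of $C(K_U)$ and $C(L_U)$ is isomorphic to the corresponding $X_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z$ is finite, then $E$ is the closed span of its idempotents, and hence so is $X_U+C(U)$. If $Z=[0,1]$, then $E$ has no nonzero idempotents, because each $\{\omega\}\times Z^\Gamma$ is connected. Hence $X_U$ has none, and $L_U$ is connected. In both cases the evaluations at the points of $D\times(Y_0\cap\pi^{-1}[U])$ are characters which determine the norm, so they are dense in the spectrum.

(2) The algebras split as direct sums along clopen partitions of $U$. Translation by $g$ maps the algebras of $gC$ isomorphically onto those of $C$.

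(3) A branch passes through at most one sequence of length one. So restriction to countably infinitely many such sequences projects $X_U$ onto a copy of $c_0(P_UE)$. The map $u\mapsto(u\circ\pi)\iota$ embeds $C(U)$ in $P_UE$, and evaluation at the constant sequence $z=1$ is a left inverse. Thus $c_0(C(U))\compl X_U$, which gives $X_U\sim X_U\oplus C(U)$ and $X_U\sim X_U\oplus\C$.
\end{proof}

\section{Operators on $X$}

For a bounded operator $T:X\to X$ and $\beta\in\BB$ define an operator $T_\beta$ on $E$ by
$$T_\beta e=(TJ_\beta e)(\beta).$$
We say that a property holds for \emph{almost all} $\beta$ if it fails for fewer than $\kappa$ elements of $\BB$. Finitely many such properties hold simultaneously for almost all $\beta$.

\begin{lemma}\label{array}
For each $T$ there is $\xi<\kappa$ such that $TJ_\beta=M_\xi J_\beta$ for all $\beta\in\BB\setminus\mathcal E_\xi$. There is no obstacle at this $\xi$.
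\end{lemma}

\begin{proof}
Let $m_{\gamma,y,\delta}(e)=(Tf)(\gamma)(y)$, where $f$ has the value $e$ at $\delta$ and $0$ elsewhere. Then $\sum_\delta\|m_{\gamma,y,\delta}\|\leq\|T\|$, so we obtain an array $M$.

Fix $\gamma$ and $y$. The functional $\psi(f)=(Tf-Mf)(\gamma)(y)$ on $X$ vanishes on finitely supported functions. A finite sum of terms $J_\beta e_\beta$, with distinct $\beta$ and $\|e_\beta\|\leq1$, differs by a finitely supported function from a function of norm at most one. Hence $\sum_{\beta\in\BB}\|\psi\circ J_\beta\|\leq\|\psi\|$, and $\psi\circ J_\beta\neq0$ for only countably many $\beta$. Let $\mathcal E$ collect these branches for all $\gamma$ and $y$. Then $|\mathcal E|\leq\lambda$, so $(M,\mathcal E)=(M_\xi,\mathcal E_\xi)$ for some $\xi$.

If there were an obstacle at $\xi$, the chosen one would give $f=M_\xi J_{\beta_\xi}e=TJ_{\beta_\xi}e\in X$. Then (a) would contradict Lemma \ref{limits}(1), and (b) would contradict Lemma \ref{limits}(2), since $\alpha_\xi\notin\BB$.
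\end{proof}

\begin{proposition}\label{operators}
Let $T,T'$ be bounded operators on $X$. For almost all $\beta$ the operator $T_\beta$ commutes with $\Phi$, and $(T'T)_\beta=T'_\beta T_\beta$.
\end{proposition}

\begin{proof}
Take $\xi$ from Lemma \ref{array}, and let $\beta\in\BB$ lie outside $\mathcal E_\xi\cup\{\beta_\eta:\eta<\xi\}$. No triple $(\beta,\theta,e)$ is an obstacle at $\xi$. So for every pattern $\theta$ and every $e\in E$ there is a unique $A_\theta e\in E$ such that
\begin{equation}\label{along}
\|(M_\xi J_{\beta,\theta}e)(\beta|n)-\theta_nA_\theta e\|\to0.
\end{equation}

We claim that $A_\theta$ does not depend on $\theta$. If $\theta$ and $\theta'$ have disjoint supports, then $J_{\beta,\theta+\theta'}=J_{\beta,\theta}+J_{\beta,\theta'}$. Looking at \eqref{along} for those $n$ where $\theta_n=I$, we get $A_{\theta+\theta'}=A_\theta$. Likewise $A_{\theta+\theta'}=A_{\theta'}$. For infinite $G\subseteq\N$ let $I_G$ be the pattern equal to $I$ on $G$ and to $0$ elsewhere. Given any two patterns $\theta,\theta'$, choose disjoint infinite sets $G\subseteq\{n:\theta_n=I\}$ and $G'\subseteq\{n:\theta'_n=I\}$, each with infinite complement in the indicated set. Then $A_\theta=A_{I_G}=A_{I_{G'}}=A_{\theta'}$, which proves the claim. Taking $\theta=\theta^\beta$ shows that the common value is $T_\beta$.

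Let $\phi\in\Phi$, and let $\theta$ equal $I$ on the set $G$ of even numbers and $\phi$ on the set $G'$ of odd numbers. Then
$$J_{\beta,\theta}e=J_{\beta,I_G}e+J_{\beta,I_{G'}}\phi e.$$
Applying $M_\xi$ and using \eqref{along} for odd $n$ gives $\phi T_\beta e=T_\beta\phi e$.

Finally, since (b) fails, Lemma \ref{limits}(3) gives
$$TJ_\beta e-J_\beta T_\beta e\in X^\xi\quad\text{for all }e\in E.$$
The density of $T'[X^\xi]$ is at most $\lambda+|\xi|<\kappa$. By Lemma \ref{limits}(1), for almost all $\beta$ we have $(T'f)(\beta)=0$ for every $f\in X^\xi$. For these $\beta$, applying $T'$ to the last display and evaluating at $\beta$ gives $(T'T)_\beta=T'_\beta T_\beta$.
\end{proof}

\section{The matrix of an operator}

Let $\MM$ be the space of norm continuous maps $a:\Omega\to\ell_1(\Gamma)$, with the supremum norm. We write $a=(a_h)_{h\in\Gamma}$ with $a_h\in C(\Omega)$. The \emph{support} of $a$ is $\{h:a_h\neq0\}$. Elements of finite support are dense, because compact subsets of $\ell_1(\Gamma)$ have uniformly small tails. The product
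$$(ab)_k(\omega)=\sum_{h\in\Gamma}a_{kh^{-1}}(h\omega)b_h(\omega)$$
makes $\MM$ a Banach algebra. We regard $\chi_U$ as an element of $\MM$ supported on $\{1\}$.

An element $a\in\MM$ defines operators $a^\omega$ on $\ell_1(\Gamma)$, for $\omega\in\Omega$, and an operator $\Pi_a$ on $E$, by
$$a^\omega\delta_x=\sum_{h\in\Gamma}a_h(x\omega)\delta_{hx},\qquad(\Pi_af)(y)=\sum_{h\in\Gamma}a_h(\pi(y))f(hy).$$
Direct computation gives $(ab)^\omega=a^\omega b^\omega$, $\Pi_{ab}=\Pi_b\Pi_a$ and $\Pi_{\chi_U}=P_U$. The map $a\mapsto\Pi_a$ is injective, since $(\Pi_a\iota)(\omega,\chi_{\{h\}})=a_h(\omega)$.

The next proof is a form of the Yoneda lemma, with $\iota$ as the universal element.

\begin{lemma}\label{commutant}
If a bounded operator $A$ on $E$ commutes with $\Phi$, then $A=\Pi_a$ for some $a\in\MM$.
\end{lemma}

\begin{proof}
Put $G=A\iota\in E$. Every $Z$-valued $f\in E$ equals $\iota\circ\phi_f$, so
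\begin{equation}\label{universal}
Af=G\circ\phi_f.
\end{equation}
For $Q\subseteq\Gamma$ let $\nu_\omega(Q)=G(\omega,\chi_Q)$.

Suppose that $t_1,\dots,t_k\in Z\setminus\{0\}$ are distinct, $s_1,\dots,s_k\in Z$, and $Q_1,\dots,Q_k\subseteq\Gamma$ are disjoint. Choose continuous $\psi_i:Z\to Z$ with disjoint supports such that $\psi_i(t_i)=1$ and $\psi_i(0)=0$. If $Z$ is finite, take $\psi_i=\chi_{\{t_i\}}$. Apply \eqref{universal} to each $\psi_i\circ\iota$ and to $\sum_is_i\psi_i\circ\iota$, at the point $(\omega,\sum_it_i\chi_{Q_i})$. The linearity of $A$ gives
\begin{equation}\label{linear}
G\Big(\omega,\sum_is_i\chi_{Q_i}\Big)=\sum_is_i\nu_\omega(Q_i).
\end{equation}
The case $t_1=\frac12$, $t_2=s_1=s_2=1$ shows that $\nu_\omega$ is finitely additive.

Put $a_h(\omega)=\nu_\omega(\{h\})$, which is a continuous function of $\omega$. The function $G$ is continuous and vanishes on the compact set $\Omega\times\{0\}$. So for each $\varepsilon>0$ there is a finite $\Gamma_0\subseteq\Gamma$ such that $|\nu_\omega(Q)|\leq\varepsilon$ for all $\omega$ and all $Q$ disjoint from $\Gamma_0$. Hence $\sum_{h\notin\Gamma_0}|a_h(\omega)|\leq4\varepsilon$ for all $\omega$, and $a\in\MM$.

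By \eqref{linear} with $s_i=t_i$, we have $G(\omega,z)=\sum_ha_h(\omega)z_h$ for finitely supported $z$. By continuity this holds for all $z$. Now \eqref{universal} says that $Af=\Pi_af$ for $Z$-valued $f\in E$, and such functions span a dense subspace of $E$.
\end{proof}

\begin{corollary}\label{matrices}
If $X_V\compl X_U$, then there are $a\in\chi_V\MM\chi_U$ and $b\in\chi_U\MM\chi_V$ with $ab=\chi_V$. If $X_V\sim X_U$, they can be chosen so that also $ba=\chi_U$.
\end{corollary}

\begin{proof}
There are operators $T=\hat P_UT\hat P_V$ and $T'=\hat P_VT'\hat P_U$ on $X$ with $T'T=\hat P_V$. In the second case we can also have $TT'=\hat P_U$. Note that $(\hat P_U)_\beta=P_U$ for every $\beta$. By Proposition \ref{operators} there is $\beta$ for which all these identities pass to $T_\beta$, $T'_\beta$, $P_U$, $P_V$, and for which $T_\beta,T'_\beta$ commute with $\Phi$. By Lemma \ref{commutant}, $T_\beta=\Pi_a$ and $T'_\beta=\Pi_b$ for some $a,b\in\MM$. These are as required, since $\Pi$ is injective and reverses products.
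\end{proof}

\section{Detecting equidecompositions in isomorphisms}

\begin{proposition}\label{tree}
Let $U,V\subseteq\Omega$ be clopen, and let $a\in\chi_V\MM\chi_U$ and $b\in\chi_U\MM\chi_V$.
\begin{itemize}
\item[(I)] If $ab=\chi_V$, then $\chi_U\equiv\chi_V+w$ for some continuous $w:\Omega\to\N$.
\item[(II)] If $ab=\chi_V$ and $ba=\chi_U$, then $\chi_U\equiv\chi_V$.
\end{itemize}
\end{proposition}

The proof needs some notation and four lemmas. Replace $a$ and $b$ by sufficiently close elements of $\chi_V\MM\chi_U$ and $\chi_U\MM\chi_V$ with finite supports. Put $c=\chi_U-ba$ in case (I) and $c=0$ in case (II). In case (I) we have $cb=b(\chi_V-ab)$. So in both cases we may assume that
\begin{equation}\label{approx}
\|ba+c-\chi_U\|<\tfrac18,\qquad\|ab-\chi_V\|+\|cb\|<\tfrac18.
\end{equation}
Only finitely many free generators occur in the supports. Passing to a subgroup, we may therefore assume that $\Gamma$ has finite positive rank. Let
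\begin{itemize}
\item $\Sigma$ consist of the free generators and their inverses;
\item $\Gamma$ be viewed as a tree with oriented edges $(x,gx)$ for $g\in\Sigma$, with metric $d$ and closed balls $B(x,r)$;
\item $\bar e=(x',x)$ and $H_e=\{y:d(y,x')<d(y,x)\}$ for an edge $e=(x,x')$;
\item $R\geq1$ be an integer bounding the lengths of the words in the supports of $a$, $b$, $c$, $ab$, $ba$ and $cb$, and $\rho=2^{1/R}$;
\item $\|\xi\|_x=\sum_y\rho^{d(x,y)}|\xi(y)|$ for $\xi:\Gamma\to\C$ and $x\in\Gamma$;
\item $U_\omega=\{x\in\Gamma:x\omega\in U\}$, and similarly $V_\omega$;
\item $W_\omega$ be the space of all $\xi$ supported in $U_\omega$ with $\|\xi\|_x<\infty$, which does not depend on $x$.
\end{itemize}
If $k\in\MM$ is supported on words of length at most $R$, then
\begin{equation}\label{weights}
\|k^\omega\xi\|_x\leq2\|k\|\,\|\xi\|_x.
\end{equation}

For $\omega\in\Omega$, $\tau\in[0,1]$ and $y\in\Gamma$ define a seminorm on $W_\omega$ by
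$$\mu_y(\xi)=(1-\tau)|\xi(y)|+\tau|(a^\omega\xi)(y)|+\tau|(c^\omega\xi)(y)|.$$
It depends only on $\xi|B(y,R)$. We usually omit $\omega$ and $\tau$ from the notation. By \eqref{approx} and \eqref{weights}, $\frac34\|\xi\|_x\leq2\|b\|\|a^\omega\xi\|_x+\|c^\omega\xi\|_x$ on $W_\omega$. So there is a constant $C$, independent of $\omega$, $\tau$ and $x$, such that
\begin{equation}\label{coercive}
C^{-1}\|\xi\|_x\leq\sum_y\rho^{d(x,y)}\mu_y(\xi)\leq C\|\xi\|_x\qquad(\xi\in W_\omega).
\end{equation}

For an edge $e=(x,x')$ let
\begin{itemize}
\item $I_e=I_{\bar e}=U_\omega\cap B(x,R)\cap B(x',R)$, a finite set;
\item $q_e(\xi)=\sum_{y\in H_e}\rho^{d(x',y)}\mu_y(\xi)$, which depends only on $\xi|(I_e\cup H_e)$;
\item $p_e(\eta)=\inf\{q_e(\xi):\xi\in W_\omega,\ \xi|I_e=\eta\}$, a seminorm on $\C^{I_e}$;
\item $O_e=\{\eta\in\C^{I_e}:\rho p_e(\eta)>p_{\bar e}(\eta)\}$, a cone;
\item $N(e)=N^{\omega,\tau}(e)=\ind O_e-|I_e\cap H_e|$.
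\end{itemize}
The integer $N(e)$ will serve as the capacity of $e$ for our flows. Note that the middle term of \eqref{coercive} equals $\rho q_e(\xi)+q_{\bar e}(\xi)$.

\begin{lemma}\label{edge}
$N(e)+N(\bar e)\geq0$.
\end{lemma}

\begin{proof}
Outside $I_e$ the seminorms $q_e$ and $q_{\bar e}$ depend on disjoint sets of coordinates. So $\rho p_e(\eta)+p_{\bar e}(\eta)$ is the infimum of $\rho q_e+q_{\bar e}$ over the extensions of $\eta$. By \eqref{coercive} it is a norm. Since $\rho>1$, the cones $O_e$ and $O_{\bar e}$ therefore cover $\C^{I_e}\setminus\{0\}$. Lemma \ref{index}(2) gives $\ind O_e+\ind O_{\bar e}\geq|I_e|$.
\end{proof}

\begin{lemma}\label{semicontinuity}
For each edge $e$ the function $(\omega,\tau)\mapsto N^{\omega,\tau}(e)$ is lower semicontinuous.
\end{lemma}

\begin{proof}
The set $I_e$ is a locally constant function of $\omega$, so we work where it is constant. Fix $\eta\in\C^{I_e}$. We show that $p_e(\eta)$ is continuous in $(\omega,\tau)$.

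The infimum defining it may be taken over finitely supported $\xi$. Such a $\xi\in W_\omega$ belongs to $W_{\omega'}$ for $\omega'$ near $\omega$, and $q_e(\xi)$ is continuous in the parameters. This gives upper semicontinuity.

For the converse let $(\omega_i,\tau_i)\to(\omega,\tau)$ be a net and let $\varepsilon>0$. Choose extensions $\xi_i\in W_{\omega_i}$ of $\eta$ which vanish on $H_{\bar e}\setminus I_e$ and attain the $i$-th infimum within $\varepsilon$. Both $q_e(\xi_i)$ and $q_{\bar e}(\xi_i)$, computed at $(\omega_i,\tau_i)$, are bounded. By \eqref{coercive} so is $\|\xi_i\|_x$. Hence every subnet has a further subnet converging pointwise to some $\xi\in W_\omega$ which extends $\eta$. Each $\mu_y$ involves only finitely many coordinates and is continuous in the parameters. So $q_e(\xi)\leq\liminf_iq_e(\xi_i)$ along this subnet, which gives lower semicontinuity.

The seminorms $p_e$ are uniformly bounded, so $p_e(\eta)$ is jointly continuous in $(\omega,\tau,\eta)$. The same holds for $p_{\bar e}$. Thus a compact subset of $\PP O_e$ remains in $\PP O_e$ under small changes of the parameters, and Lemma \ref{index}(3) applies.
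\end{proof}

For the next two lemmas fix a vertex $x$, and let $e,e'$ range over the edges starting at $x$. Put $B=U_\omega\cap B(x,R)$ and $F=\C^B$. We have $I_e\subseteq B$ and $I_e\cap H_e=B\cap H_e$, so
\begin{equation}\label{count}
\sum_e|I_e\cap H_e|=\dim F-\chi_U(x\omega).
\end{equation}
Define seminorms on $F$ by
$$\sigma_0=\mu_x,\qquad\sigma_e(\zeta)=\rho p_e(\zeta|I_e),\qquad r_e=\sigma_0+\sum_{e'\neq e}\sigma_{e'}.$$
Note that $q_{\bar e}=\mu_x+\rho\sum_{e'\neq e}q_{e'}$. Each $q_{e'}$ depends on $B$ only through $I_{e'}$, and outside $B$ these seminorms depend on disjoint sets of coordinates. Hence
\begin{equation}\label{recursion}
\begin{split}
r_e(\zeta)&=\inf\{q_{\bar e}(\xi):\xi\in W_\omega,\ \xi|B=\zeta\},\\
p_{\bar e}(\eta)&=\inf\{r_e(\zeta):\zeta\in F,\ \zeta|I_e=\eta\}.
\end{split}
\end{equation}
In the same way $\sigma_e(\zeta)+r_e(\zeta)$ is the infimum of the middle term of \eqref{coercive} over the extensions of $\zeta$. So $\sigma_e+r_e$ is a norm on $F$.

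\begin{lemma}\label{vertex}
Let $O_0=\{\zeta\in F:\sigma_0(\zeta)>\sum_e\sigma_e(\zeta)\}$. Then
$$\sum_eN(e)+\ind O_0\leq\chi_U(x\omega).$$
\end{lemma}

\begin{proof}
Let $\hat O_e=\{\zeta\in F:\sigma_e(\zeta)>r_e(\zeta)\}$. By \eqref{recursion}, restriction to $I_e$ maps $\hat O_e$ onto $O_e$. The fibre over $\eta$ consists of those extensions $\zeta$ for which $r_e(\zeta)<\rho p_e(\eta)$, so it is convex. By Lemma \ref{index}(4), $\ind O_e\leq\ind\hat O_e$. Lemma \ref{dominance}, applied to $\sigma_0$ and the $\sigma_e$, gives $\ind O_0+\sum_e\ind\hat O_e\leq\dim F$. Now use \eqref{count}.
\end{proof}

\begin{lemma}\label{ends}
The following hold.
\begin{enumerate}
\item If $\tau=0$, then $N(e)\geq0$.
\item If $\tau=1$, then $\sum_eN(e)\leq\chi_U(x\omega)-\chi_V(x\omega)$.
\item If $\tau=1$ and we are in case (II), then $\sum_eN(\bar e)\leq\chi_V(x\omega)-\chi_U(x\omega)$.
\end{enumerate}
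\end{lemma}

\begin{proof}
(1) For $\tau=0$ every nonzero $\eta$ supported in $I_e\cap H_e$ satisfies $p_e(\eta)>0=p_{\bar e}(\eta)$. So $\ind O_e\geq|I_e\cap H_e|$ by Lemma \ref{index}(1).

(2) By Lemma \ref{vertex} it suffices to show that $O_0\neq\emptyset$ when $x\in V_\omega$. Take $\xi=b^\omega\delta_x$. By \eqref{approx} and \eqref{weights},
$$\|a^\omega\xi-\delta_x\|_x+\|c^\omega\xi\|_x<\tfrac14.$$
Hence $\sigma_0(\xi|B)=\mu_x(\xi)>\frac34$, whereas
$$\sum_e\sigma_e(\xi|B)\leq\sum_e\rho q_e(\xi)=\sum_{y\neq x}\rho^{d(x,y)}\mu_y(\xi)<\tfrac14.$$

(3) Here $\mu_y(\xi)=|(a^\omega\xi)(y)|$. By \eqref{approx} and \eqref{weights}, the operator $(ab)^\omega$ is invertible on the space of functions on $V_\omega$ with finite norm $\|\cdot\|_x$. So $a^\omega$ maps $W_\omega$ onto that space. Let
$$F_e=\{\xi|B:\xi\in W_\omega\text{ and }a^\omega\xi\text{ is supported in }H_e\}.$$
The vectors $\xi\in W_\omega$ with $(a^\omega\xi)(x)=0$ form a subspace of codimension at most $\chi_V(x\omega)$. By surjectivity, each of them is a sum of vectors $\xi_e\in W_\omega$ with $a^\omega\xi_e$ supported in $H_e$. Therefore
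\begin{equation}\label{spanning}
\sum_e\dim F_e\geq\dim F-\chi_V(x\omega).
\end{equation}

By \eqref{recursion}, $r_e$ vanishes on $F_e$. Since $\sigma_e+r_e$ is a norm and $\sigma_e$ depends only on the restriction to $I_e$, this restriction is injective on $F_e$. The seminorm $p_{\bar e}$ vanishes on the image of $F_e$, so $O_{\bar e}$ misses that image. Lemma \ref{index}(1) now gives
$$N(\bar e)\leq|I_e|-\dim F_e-|I_e\cap H_{\bar e}|=|I_e\cap H_e|-\dim F_e.$$
Sum over $e$ and use \eqref{count} and \eqref{spanning}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tree}]
For $g\in\Sigma$ let $N_g(\omega,\tau)$ be the value of $N^{\omega,\tau}$ at the edge $(1,g)$. The map $y\mapsto yx$ is an automorphism of the tree which carries all the objects associated with $x\omega$ to those associated with $\omega$. In particular the value of $N^{\omega,\tau}$ at the reverse edge $(g,1)$ is $N_{g^{-1}}(g\omega,\tau)$.

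A \emph{flow} is a family $\varphi=(\varphi_g)_{g\in\Sigma}$ of continuous integer valued functions on $\Omega$ such that $\varphi_{g^{-1}}(g\omega)=-\varphi_g(\omega)$. Call it \emph{$\tau$-admissible} if $\varphi_g(\omega)\leq N_g(\omega,\tau)$ for all $g$ and $\omega$. Put
$$m_\varphi=\chi_U-\sum_{g\in\Sigma}\varphi_g.$$
By Lemma \ref{vertex}, $m_\varphi\geq0$ for every admissible flow.

Admissible flows exist for each $\tau$. Indeed, fix a free generator $g$. By Lemmas \ref{edge} and \ref{semicontinuity}, each point of $\Omega$ has a neighbourhood on which a single integer $k$ satisfies
$$-N_{g^{-1}}(g\omega,\tau)\leq k\leq N_g(\omega,\tau).$$
A finite clopen partition of $\Omega$ then defines $\varphi_g$, and $\varphi_g$ determines $\varphi_{g^{-1}}$. By Lemma \ref{semicontinuity} and the compactness of $\Omega$, a $\tau$-admissible flow is also $\tau'$-admissible for all $\tau'$ near $\tau$.

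Suppose that $\varphi$ and $\varphi'$ are both $\tau$-admissible. By Lemma \ref{vertex} the function $r=\chi_U-\sum_g\max(\varphi_g,\varphi'_g)$ is nonnegative. We have
$$m_\varphi=r+\sum_g(\varphi'_g-\varphi_g)^+,\qquad m_{\varphi'}=r+\sum_g(\varphi_g-\varphi'_g)^+.$$
Moreover $(\varphi'_g-\varphi_g)^+(\omega)=(\varphi_{g^{-1}}-\varphi'_{g^{-1}})^+(g\omega)$. So the terms of the first sum are translates of the terms of the second, and $m_\varphi\equiv m_{\varphi'}$.

Thus the $\equiv$-class of $m_\varphi$, for $\tau$-admissible $\varphi$, is a well defined and locally constant function of $\tau\in[0,1]$. Hence it is constant. By Lemma \ref{ends}(1) the zero flow is $0$-admissible, so this class is that of $\chi_U$.

Finally let $\varphi$ be $1$-admissible. Lemma \ref{ends}(2) gives $m_\varphi\geq\chi_V$, which proves (I). In case (II), the inequalities $-\varphi_g(\omega)\leq N_{g^{-1}}(g\omega,1)$ and Lemma \ref{ends}(3) give $m_\varphi\leq\chi_V$ as well.
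\end{proof}

We return to the original group $\Gamma$.

\begin{theorem}\label{transfer}
For nonempty clopen $U,V\subseteq\Omega$ the following are equivalent:
\begin{enumerate}
\item $\chi_U\equiv\chi_V$;
\item $K_U$ and $K_V$ are homeomorphic;
\item $C(K_U)\sim C(K_V)$;
\item $C(L_U)\sim C(L_V)$.
\end{enumerate}
Moreover, each of the conditions $C(K_V)\compl C(K_U)$ and $C(L_V)\compl C(L_U)$ holds if and only if $\chi_V\equiv\chi_{U'}$ for some clopen $U'\subseteq U$.
\end{theorem}

\begin{proof}
By Lemma \ref{spaces}, an equidecomposition gives the stated homeomorphism, isomorphisms or complemented embeddings. Clearly (2) implies (3). Conversely, by Lemma \ref{spaces}(3), an isomorphism or a complemented embedding gives $X_V\sim X_U$ or $X_V\compl X_U$ in the corresponding construction. Now apply Corollary \ref{matrices} and Proposition \ref{tree}.
\end{proof}

\begin{theorem}\label{main}
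Let $S$ be a commutative semigroup. There are totally disconnected compact spaces $K_s$, $s\in S$, such that for all $s,t\in S$, and for both real and complex scalars:
\begin{enumerate}
\item $K_{s+t}$ is homeomorphic to $K_s\sqcup K_t$, so $C(K_{s+t})$ is isometric to $C(K_s)\oplus_\infty C(K_t)$;
\item $C(K_s)\sim C(K_t)$ if and only if $s=t$;
\item $C(K_s)\compl C(K_t)$ if and only if $s\leq t$.
\end{enumerate}
There are also connected compact spaces $L_s$, $s\in S$, which satisfy (2), (3) and $C(L_{s+t})\sim C(L_s)\oplus C(L_t)$. If $S$ is countable, all these compact spaces can be taken separable.
\end{theorem}

\begin{proof}
Take $\Gamma$, $\Omega$ and $U_s$ from Proposition \ref{semigroup}, and put $K_s=K_{U_s}$ and $L_s=L_{U_s}$. For complex scalars everything follows from that proposition, Lemma \ref{spaces} and Theorem \ref{transfer}. For countable $S$ we have $\lambda=\aleph_0$, which gives separability.

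The maps in the proof of Lemma \ref{spaces} can be taken to preserve real valued functions, so the asserted isomorphisms and embeddings exist over the reals too. Conversely, an isomorphism or a complemented embedding of the real spaces gives one of the complex spaces by complexification.
\end{proof}

\begin{corollary}
There is a separable totally disconnected compact space $K$ such that $C(K)$ is isometric to its cube but is not isomorphic to its square. More generally:
\begin{enumerate}
\item For all $m,k\geq1$ there is such a space $K$ for which, given $1\leq i<j$, we have $C(K)^i\sim C(K)^j$ if and only if $i\geq m$ and $k$ divides $j-i$. In that case the two powers are isometric.
\item There are $C(K)$ and $C(K')$ with isometric squares, neither of which is isomorphic to a complemented subspace of the other.
\item There are arbitrarily large families of pairwise nonisomorphic spaces $C(K)$ which are isomorphic to complemented subspaces of each other and have isometric squares.
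\end{enumerate}
All of this holds with connected compact spaces if ``isometric'' is replaced by ``isomorphic''.
\end{corollary}

\begin{proof}
For (1) use the semigroup generated by $s$ with the relation $ms=(m+k)s$. The case $m=1$, $k=2$ is the first statement. For (2) use $\{s,t,\infty\}$ with all sums equal to $\infty$. For (3) use a vector space over the field with two elements.
\end{proof}

\begin{remark}
The relations in (1) are all the nontrivial congruences of the additive semigroup of positive integers. So every pattern of isomorphisms between the finite powers of a Banach space already occurs for a $C(K)$. For countable $S$ our Banach spaces have density $2^{\aleph_0}$. The example for the cube cannot be a separable $C(K)$ space, and we do not know whether it can have density $\aleph_1$ in ZFC.
\end{remark}

\begin{thebibliography}{99}

\bibitem{akt} J. Ad\'amek, V. Koubek, V. Trnkov\'a, \emph{Sums of Boolean spaces represent every group}, Pacific J. Math. 61 (1975), 1--7.

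\bibitem{araexel} P. Ara, R. Exel, \emph{Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions}, Adv. Math. 252 (2014), 748--804.

\bibitem{bergman} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. 200 (1974), 33--88.

\bibitem{corner} A. L. S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. 13 (1963), 687--710.

\bibitem{dobbertin} H. Dobbertin, \emph{Refinement monoids, Vaught monoids, and Boolean algebras}, Math. Ann. 265 (1983), 473--487.

\bibitem{fadellrabinowitz} E. R. Fadell, P. H. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978), 139--174.

\bibitem{ferenczigalego} V. Ferenczi, E. M. Galego, \emph{Some results about the Schroeder-Bernstein property for separable Banach spaces}, arXiv:math/0406479.

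\bibitem{gowers} W. T. Gowers, \emph{A solution to the Schroeder-Bernstein problem for Banach spaces}, Bull. London Math. Soc. 28 (1996), 297--304.

\bibitem{gowersmaurey} W. T. Gowers, B. Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. 307 (1997), 543--568.

\bibitem{hanf} W. Hanf, \emph{On some fundamental problems concerning isomorphism of Boolean algebras}, Math. Scand. 5 (1957), 205--217.

\bibitem{ketonen} J. Ketonen, \emph{The structure of countable Boolean algebras}, Ann. of Math. 108 (1978), 41--89.

\bibitem{mrowka} P. Koszmider, \emph{On decompositions of Banach spaces of continuous functions on Mr\'owka's spaces}, Proc. Amer. Math. Soc. 133 (2005), 2137--2146.

\bibitem{koszmider} P. Koszmider, \emph{A $C(K)$ Banach space which does not have the Schroeder-Bernstein property}, Studia Math. 212 (2012), 95--117; arXiv:1106.2917.

\bibitem{koszmiderlaustsen} P. Koszmider, N. J. Laustsen, \emph{A Banach space induced by an almost disjoint family, admitting only few operators and decompositions}, Adv. Math. 381 (2021), 107613.

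\bibitem{wehrung} F. Wehrung, \emph{Embedding simple commutative monoids into simple refinement monoids}, Semigroup Forum 56 (1998), 104--129.

\bibitem{wehrungbook} F. Wehrung, \emph{Refinement monoids, equidecomposability types, and Boolean inverse semigroups}, Lecture Notes in Math. 2188, Springer, 2017.

\end{thebibliography}

\end{document}
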